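\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\parskip=\smallskipamount

\title{\bfseries A $g$-theorem for polytopes\\ bounded by projective cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every $d\ge4$ we determine all $f$-vectors of $d$-polytopes whose facets are
projectively equivalent to cubes. They are given by
\[
\sum_{k=0}^{d-1}f_kx^k\ =\ \sum_{j=0}^{d-1}h_j\,(1+x)^j\big((2+x)^{d-j}-x^{d-j}\big),
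\]
where $(h_0,\dots,h_{d-1})$ is an arbitrary $M$-sequence. The proof rests on a
structure theorem: every such polytope is a central projection of a zonotope.

Kalai's Cubical Upper Bound Conjecture and the Cubical Generalized Lower Bound
Conjecture follow for this class. In fact, its face numbers are maximized by the
cubical zonotopes, and there are never more facets than vertices. We do not
characterize the $f$-vectors of polytopes bounded by arbitrary combinatorial cubes.
\end{abstract}

\section{Introduction.}

The $g$-theorem of Billera \& Lee \cite{BL} and Stanley \cite{St80} describes the
$f$-vectors of simplicial polytopes completely: after a linear change of
coordinates they are the $M$-sequences of Macaulay. For cubical polytopes no such
description is known in any dimension $d\ge4$, and work has concentrated on two
conjectured bounds.

The lower bound conjecture, posed by Adin \cite{Ad} and by Babson, Billera \& Chan
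\cite{BBC}, says that the cubical $g$-vector is nonnegative. Adin, Kalmanovich \&
Nevo \cite{AKN} showed that the closed cone spanned by these vectors contains the
nonnegative orthant. The inequality $g^c_2\ge0$, which goes back to Jockusch
\cite{Jo}, was proved very recently \cite{LBT}. The upper bound conjecture, due to
Kalai \cite[Conj.~4.2]{BBC}, predicts that with $2^n$ vertices one cannot have more
faces than the neighborly cubical polytope $C_d^n$. Joswig \& Ziegler \cite{JZ}
constructed $C_d^n$ by projecting a deformed cube, and they refuted the version
of the conjecture for spheres. Avvakumov \& Hubard \cite{AH} showed that for
spheres even the order of growth is wrong.

A simplex has only one projective shape, whereas a combinatorial cube of dimension
at least $3$ has a continuum of them. Simplicial polytopes therefore have two
cubical counterparts. One may allow all combinatorial cubes as facets, or one may
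ask, with Shephard \cite{Sh}, that the facets be projective images of the regular
cube. We call polytopes of the second kind \emph{projectively cubical}. They include
the cubical zonotopes, and realizations of the capped cubes and of the cubical
barycentric subdivisions of all simplicial polytopes.

For this class we prove a full analog of the $g$-theorem, with necessary and
sufficient conditions in every dimension (Theorem~\ref{thm:main}). The $M$-sequence
in the formula of the abstract is a combinatorial invariant of the polytope. It
records how many sets of zones meet in a common face.

Necessity has a geometric explanation. In Section~\ref{sec:shadows} we show that
a projectively cubical $d$-polytope, $d\ge4$, is the outline of a zonotope in
$\R^{d+1}$ as seen from a point. This is a projective relative of the classical
fact that a polytope with centrally symmetric $2$-faces is a zonotope
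\cite[Sect.~7.3]{Zi}. It turns the enumeration of faces into a problem about a
hyperplane arrangement inside a convex body, a setting studied by Zaslavsky
\cite{Za} and Lawrence \cite{La}. In Section~\ref{sec:count} we solve it by a
sweep modeled on the line shellings of Bruggesser \& Mani \cite{BM}. For
sufficiency we follow the plan of Billera \& Lee, who encode a compressed set of
monomials by the facets of a cyclic polytope that are visible from a suitable
point. In Section~\ref{sec:main} the same is done with a cyclic zonotope.

Section~\ref{sec:bounds} derives both conjectures for projectively cubical
polytopes, together with a sharp upper bound theorem in which the cubical
zonotopes take the place of the cyclic polytopes.

These results fall short of the general problem: we settle neither conjecture for
arbitrary cubical polytopes. They do locate the source of the superlinear growth
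found in \cite{JZ}. In \emph{any} polytope with $N$ vertices, at most $2N$ facets
are projective cubes (Section~\ref{sec:comments}). Thus for fixed $d\ge4$ and
large $n$, almost all facets of any realization of $C_d^n$ have to be deformed.

\section{Projective cubes and zones.}\label{sec:zones}

Our reference for polytopes, zonotopes and shellings is \cite{Zi}. Throughout,
$d\ge4$. We place a $d$-polytope $P$ in an affine hyperplane of $\R^{d+1}$ that
misses the origin, and we put
\[
C=\cone(P),\qquad C^*=\{y:\ip{p}{y}\ge0\text{ for all }p\in P\}.
\]
The facet of $C^*$ dual to a vertex $v$ is denoted by $F_v$. We write
$f_P(x)=\sum_{k=0}^{d-1}f_k(P)x^k$.

A $k$-face $G$ is a \emph{projective cube} if it is projectively equivalent to
$[0,1]^k$. This means that $\cone(G)$ is the cone over a $k$-dimensional
parallelotope whose affine hull misses the origin. Faces of projective cubes are
projective cubes. A \emph{lift} of a cubical polytope replaces each vertex $v$ by a
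positive multiple $\hat v$, in such a way that every $2$-face becomes a
parallelogram.

\begin{Lemma}\label{lem:lift}
For a cubical $d$-polytope $P$ the following are equivalent:
{\rm(i)} $P$ is projectively cubical;
{\rm(ii)} all $3$-faces of $P$ are projective cubes;
{\rm(iii)} $P$ has a lift.
In a lift, every proper face becomes a parallelotope of the same dimension whose
affine hull misses the origin.
\end{Lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). The vertices $v_1,\dots,v_4$ of a $2$-face,
in cyclic order, satisfy a relation
$\alpha_1v_1+\alpha_3v_3=\alpha_2v_2+\alpha_4v_4$ with all $\alpha_i>0$, unique up to
a factor. Assign the ratio $\alpha_j/\alpha_i$ to the directed edge $v_iv_j$. Two
$2$-faces of a projective $3$-cube assign the same ratio to their common edge, since
all the $\alpha_i$ can be read off from one parallelotope. The $2$-faces and
$3$-faces that contain a given edge form the graph of the edge figure, which is
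connected. So each directed edge of $P$ has a well-defined ratio. The product of the
ratios around a $2$-face is $1$, and the $2$-skeleton of $P$ is simply connected.
Hence there are numbers $\alpha_v>0$ such that every edge $vw$ has ratio
$\alpha_w/\alpha_v$. Then $\hat v=\alpha_vv$ is a lift.

In a lift, the vertices of a proper $k$-face have the form
$\hat v+\sum_{i\in S}e_i$ for $S\subseteq\{1,\dots,k\}$. They span a linear space of
dimension $k+1$, so $\hat v,e_1,\dots,e_k$ are linearly independent. This proves
the last statement, and that (iii) implies (i).
\end{proof}

A \emph{zone} of a cubical polytope is a class of edges under the equivalence
relation generated by being opposite in a $2$-face. In a lift, all edges of a zone
have the same vector, up to sign.

\begin{Lemma}[\bf Zones are flat]\label{lem:zone}
Fix a lift of $P$ and a zone with edge vectors $\pm2u$. Then
$u^\perp\cap\partial C^*$ is the union of the ridges $F_v\cap F_w$ for which $vw$
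belongs to the zone.
\end{Lemma}

\begin{proof}
Let $vw$ be in the zone, with $\hat w-\hat v=2u$. The functional $\ip{u}{\cdot}$
vanishes on $F_v\cap F_w$, is positive on $F_v\setminus F_w$, and is negative on
$F_w\setminus F_v$. Pass to a cross-section $P^*$ of $C^*$. Then $u^\perp$ meets
the interior of $P^*$, so $u^\perp\cap\partial P^*$ is a $(d-2)$-sphere, and this sphere
contains the ridges dual to the zone. Every $2$-face of $P$ has an even number of
edges in the zone. So these ridges form a nonzero $(d-2)$-cycle modulo~$2$. Such a
cycle cannot be supported on a proper subset of a $(d-2)$-sphere.
\end{proof}

For $0\le k\le d-1$ let $n_k$ be the number of $k$-element sets of zones that all
have an edge in one common proper face of $P$. The \emph{zone vector}
$(h_0,\dots,h_{d-1})$ of $P$ is defined by
\begin{equation}\label{eq:zonevector}
\sum_{j=0}^{d-1}h_jx^j\ \equiv\ \sum_{k=0}^{d-1}n_k\,x^k(1-x)^{d-k}\pmod{x^d}.
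\end{equation}
So $h_0=1$, and $P$ has $d+h_1$ zones. For example, let $Z_d^m$ be a
$d$-dimensional zonotope with $m=d+r$ generators in general position. Here
$n_k=\binom mk$, and the zone vector consists of the first $d$ coefficients
of
\[
\sum_{j\ge0}H_j(r)\,x^j\ :=\ (1-x)^{-r}.
\]
Note that $H_j(r)$ is the number of monomials of degree $j$ in $r$ variables.

\section{Shadows of zonotopes.}\label{sec:shadows}

By a \emph{configuration} we mean a list of nonzero vectors
$z,u_1,\dots,u_m$ that span $\R^{d+1}$, such that the zonotope
\[
Z\ =\ z+\sum_{i=1}^m[-u_i,u_i]
\]
does not contain the origin. Then $\cone(Z)$ is the cone over a $d$-polytope $P$,
which we call the \emph{shadow} of the configuration. The minimum of
$\ip{\cdot}{y}$ on $Z$ is
\[
\psi(y)\ =\ \ip{z}{y}-\sum_{i=1}^m|\ip{u_i}{y}|.
\]
If $s=(\sign\ip{u_i}{y})_i$ is the sign vector of $y$, then this minimum is
attained on the face
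\[
Z_s\ =\ w_s+\sum_{i:\,s_i=0}[-u_i,u_i],\qquad\text{where } w_s=z-\sum_is_iu_i,
\]
and different sign vectors give different faces of $Z$. Let $\cS$ be the set of
sign vectors of the points $y\ne0$ with $\psi(y)=0$. For such a point,
$\cone(Z)\cap y^\perp=\cone(Z_s)$ and $Z\cap y^\perp=Z_s$. Hence the nonempty proper
faces of $P$ correspond bijectively to the elements of $\cS$, and $\cS$ determines
the combinatorial type of $P$.

The configuration is \emph{transversal} if for every $s\in\cS$ the vector $w_s$
and the vectors $u_i$ with $s_i=0$ are linearly independent.

\begin{Lemma}\label{lem:faces}
The shadow of a transversal configuration is projectively cubical. The dimension of
the face given by $s\in\cS$ is the number of zeros of $s$. For each $i$, the edges
with $s_i=0$ form a single zone, if there are any.
\end{Lemma}

\begin{proof}
Each $Z_s$ is a parallelotope whose affine hull misses the origin. This gives the
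first two statements, and it shows that the vertices $w_s$ form a lift. The edges
with $s_i=0$ form a union of zones with edge vectors $\pm2u_i$. By
Lemma~\ref{lem:zone} there is at most one such zone.
\end{proof}

\begin{Lemma}\label{lem:stable}
Every sufficiently small perturbation of a transversal configuration is a
transversal configuration with the same set $\cS$.
\end{Lemma}

\begin{proof}
Let $s\in\cS$ occur at $y$. The linear equations $\ip{w_s}{y}=0$ and
$\ip{u_i}{y}=0$ (for $s_i=0$) are independent. After a small perturbation they
are still independent and have a solution close to $y$. So $s$ persists.

Conversely, suppose that a sign vector $s$ occurs for arbitrarily small
perturbations, at unit vectors that converge to $y$. Then $\psi(y)=0$, and the
sign vector $t\in\cS$ of $y$ satisfies $t_i\in\{0,s_i\}$. By transversality, for
small $\varepsilon>0$ there is a point $y'$ close to $y$ with
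\[
\ip{u_i}{y'}=\varepsilon s_i\ \text{ whenever }t_i=0,\qquad
\ip{w_t}{y'}=\varepsilon\sum_{i:\,t_i=0}|s_i|.
\]
This point has sign vector $s$ and satisfies $\psi(y')=0$. Thus $s\in\cS$.
\end{proof}

\begin{Theorem}[\bf Structure Theorem]\label{thm:structure}
For $d\ge4$, a $d$-polytope is projectively cubical if and only if it is the
shadow of a transversal configuration.
\end{Theorem}

\begin{proof}
One direction is Lemma~\ref{lem:faces}. Let $P$ be projectively cubical. Choose a
lift, and let $\pm2u_1,\dots,\pm2u_m$ be the edge vectors of the zones.

{\bf (A)} By Lemma~\ref{lem:zone}, $\ip{u_i}{\cdot}$ has a constant nonzero sign
$s_i(v)$ on the relative interior of $F_v$. By the same lemma, for an edge $vw$ we
can have $s_i(v)\ne s_i(w)$ only if $vw$ is in the $i$-th zone. If it is in that
zone, then $s_i(w)=-s_i(v)$ and $\hat w-\hat v=2s_i(v)u_i$, because
$\hat w-\hat v$ is positive on $F_v\setminus F_w$ and negative on
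$F_w\setminus F_v$. Consequently the vector
\[
z\ :=\ \hat v+\sum_is_i(v)u_i
\]
does not change along edges. So it does not depend on $v$.

{\bf (B)} Define $Z$ and $\psi$ from $z,u_1,\dots,u_m$. All $\hat v$ lie in $Z$, so
$C\subseteq\cone(Z)$. For $y\in F_v$ we have $\psi(y)=\ip{\hat v}{y}=0$. Thus
every $y\in\partial C^*$ is nonnegative on $Z$, and so $Z\subseteq C$. Near a
relative interior point of $F_v$ the function $\psi$ agrees with
$\ip{\hat v}{\cdot}$. It therefore takes positive values, which shows $0\notin Z$.
We have found a configuration with shadow $P$.

{\bf (C)} Let $y\ne0$ with $\psi(y)=0$ have sign vector $s$, and let $G$ be the face
of $P$ that it defines. By Lemma~\ref{lem:zone}, $s_i=0$ holds exactly if $G$ has an
edge in the $i$-th zone. So the vectors $u_i$ with $s_i=0$ are the edge
directions of the lifted parallelotope of $G$, each taken once. For a vertex
$v$ of $G$, the difference $w_s-\hat v$ is a linear combination of them.
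Transversality now follows from the last statement of Lemma~\ref{lem:lift}.
\end{proof}

\section{Counting the faces.}\label{sec:count}

Since a configuration spans $\R^{d+1}$, every $y\ne0$ with $\psi(y)=0$ satisfies
$\ip zy>0$. We may thus work in the $d$-dimensional affine space
$E=\{y:\ip zy=1\}$. There we have affine functions $a_i=\ip{u_i}{\cdot}$ and the convex
function
\[
\varphi\ =\ 1-\psi\ =\ |a_1|+\dots+|a_m|,
\]
and $\cS$ is the set of sign vectors that occur on $\{\varphi=1\}$. For
$J\subseteq[m]=\{1,\dots,m\}$ put $A_J=\{y\in E:a_i(y)=0\text{ for all }i\in J\}$.
We call the configuration \emph{generic} if
\begin{itemize}
\item[(G1)] $A_I$ is a single point $v_I$ for $|I|=d$, and is empty for $|I|>d$;
\item[(G2)] the numbers $\varphi(v_I)$ are distinct and different from $1$.
\end{itemize}
Note that $m\ge d$ by the spanning condition. Generic configurations are dense.
Indeed, (G1) holds for vectors in general position. If we then replace each $u_i$
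by $\lambda_iu_i$ with $\lambda_i>0$, the points $v_I$ do not move, and the values
$\varphi(v_I)=\sum_{i\notin I}\lambda_i|a_i(v_I)|$ are distinct linear forms in the
$\lambda_i$. So (G2) holds for almost all choices of the $\lambda_i$.

For a generic configuration let $\cN$ be the simplicial complex whose facets are
the $d$-sets $I$ with $\varphi(v_I)<1$. As usual, its $h$-vector is defined by
$\sum_{j=0}^dh_jx^j=\sum_{J\in\cN}x^{|J|}(1-x)^{d-|J|}$.

\begin{Proposition}\label{prop:count}
A generic configuration is transversal, and $\cN$ is shellable. If
$(h_0,\dots,h_d)$ is the $h$-vector of $\cN$, then $(h_0,\dots,h_{d-1})$ is the
zone vector of the shadow $P$, and
\begin{equation}\label{eq:main}
f_P(x)\ =\ \sum_{j=0}^{d-1}h_j\,(1+x)^j\big((2+x)^{d-j}-x^{d-j}\big).
\end{equation}
\end{Proposition}

\begin{proof}
{\bf (A)} The hyperplanes $\{a_i=0\}$ form a simple arrangement. They cut $E$ into
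relatively open cells, and the closure of each cell has a vertex. The function
$\varphi$ is affine on each cell, and its sublevel sets are compact. By (G2), on
the closure of a cell it has a unique minimum, at a vertex. It has a unique maximum,
again at a vertex, if the cell is bounded. On an unbounded cell it is unbounded.

Let $s\in\cS$. By (G1) and (G2), $s$ has at most $d-1$ zeros, and the corresponding
$u_i$ are independent. If $w_s$ were in their span, we would have $\varphi=1$ on the
whole cell with sign vector $s$, and hence at a vertex. So the
configuration is transversal. By Lemma~\ref{lem:faces}, $f_k(P)$ is the number of
cells of codimension $k$ on which $\inf\varphi<1<\sup\varphi$.

{\bf (B)} The lines of the arrangement through $v_I$ are the $A_{I\setminus i}$,
for $i\in I$. Each contains two edges at $v_I$, and $\varphi$ is not constant on either.
As $\varphi$ is convex, \emph{at most one of the two edges is descending}. Let
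$R(I)$ be the set of those $i\in I$ for which one is, and put $j=|R(I)|$.

A cell with vertex $v_I$ is specified by choosing, on each of the $d$ lines, one of
the two edges or neither. Its codimension is the number of lines on which we
choose neither. It has its minimum at $v_I$ exactly if all chosen edges ascend, and
its maximum at $v_I$ exactly if all chosen edges descend. Counted by codimension, these two
sets of cells have the generating functions
\[
(1+x)^j(2+x)^{d-j}\qquad\text{and}\qquad(1+x)^jx^{d-j}.
\]
We count the cells with $\inf\varphi<1$ and subtract those with $\sup\varphi<1$.
This gives \eqref{eq:main}, with $h_j$ replaced by the number of facets $I$ of $\cN$
that have $|R(I)|=j$. The facets with $j=d$ contribute zero.

{\bf (C)} Order the facets of $\cN$ by increasing $\varphi(v_I)$. The minimum of
$\varphi$ on a flat $A_J$ is attained at a vertex. Hence $J\subseteq I$ lies in no
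earlier facet if and only if $v_I$ minimizes $\varphi$ on $A_J$. By convexity this
holds if and only if no edge at $v_I$ inside $A_J$ descends. Since
$A_{I\setminus i}\subseteq A_J$ means $i\notin J$, the condition is
$R(I)\subseteq J$. So our order is a shelling with restriction sets $R(I)$, and
the numbers found in (B) form the $h$-vector of $\cN$.

Finally, let $|J|\le d-1$. The flat $A_J$ is unbounded, so it meets $\{\varphi=1\}$
if and only if $J\in\cN$. By Lemma~\ref{lem:faces}, $n_k$ is therefore the number
of $k$-element faces of $\cN$. Now \eqref{eq:zonevector} identifies the zone vector.
\end{proof}

\section{$M$-sequences and compressed complexes.}\label{sec:M}

The material of this section is classical. A finite sequence $(h_0,h_1,\dots)$ is
an \emph{$M$-sequence} if there is a nonempty set of monomials, closed under taking
divisors, with exactly $h_j$ members of degree $j$ for every $j$. Truncating an
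$M$-sequence or appending zeros gives an $M$-sequence. We order the monomials
$x_{\mu_1}\cdots x_{\mu_j}$ of degree $j$, where $1\le\mu_1\le\dots\le\mu_j$, by
comparing their indices at the last position where they differ.

\begin{Proposition}[\bf Macaulay \cite{Ma}, Stanley \cite{St77}]\label{prop:M}~
\begin{itemize}
\item[\rm(a)] If $h$ is an $M$-sequence, then the set that consists of the first
$h_j$ monomials of degree $j$, for all $j$, is closed under taking divisors.
\item[\rm(b)] The $h$-vector of a pure shellable simplicial complex is an
$M$-sequence.
\end{itemize}
\end{Proposition}

See also \cite[Sect.~8.5]{Zi}. The monomials in $x_1,\dots,x_r$ come first in each
degree. So (a) implies, for $j\ge1$ and $r\ge0$,
\begin{equation}\label{eq:growth}
h_j\le H_j(r)\quad\Longrightarrow\quad h_{j+1}\le H_{j+1}(r).
\end{equation}

Fix an $M$-sequence $(h_0,\dots,h_d)$, and let $m=d+h_1$. To a set
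$I=\{i_1<\dots<i_d\}\subseteq[m]$ we associate the monomial
$\prod_{l=1}^dx_{i_l-l}$, where $x_0=1$. This is a bijection onto the monomials of
degree at most $d$ in $x_1,\dots,x_{h_1}$. Let $a(I)$ be the largest $a\ge0$ with
$[a]\subseteq I$, and let $T(I)=I\setminus[a(I)]$. The monomial of $I$ has degree
$|T(I)|$. Of two sets with monomials of equal degree, the later one is the one
that contains the largest element of their symmetric difference. Let $\cB$ be the
family of $d$-sets that corresponds to the monomials in
Proposition~\ref{prop:M}(a). We write $I'\le I$ if $i'_l\le i_l$ for all $l$.

\begin{Lemma}\label{lem:B}
If $I\in\cB$ and $I'\le I$, then $I'\in\cB$. The simplicial complex with facets
$\cB$ has the $h$-vector $(h_0,\dots,h_d)$.
\end{Lemma}

\begin{proof}
Let the monomial of $I'$ have degree $j$. The last $j$ factors of the monomial of
$I$ form a divisor of degree $j$, and the monomial of $I'$ is not later than this
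divisor. So $I'\in\cB$.

For a face $J$ of the complex, let $I(J)$ arise from $J$ by adding the $d-|J|$
smallest elements of $[m]\setminus J$. Then $I(J)\in\cB$ by the first part, and
$I(J)=I$ holds exactly if $T(I)\subseteq J\subseteq I$. So the intervals
$[T(I),I]$ partition the complex, and its $h$-polynomial is
$\sum_{I\in\cB}x^{|T(I)|}$.
\end{proof}

\section{The characterization.}\label{sec:main}

\begin{Theorem}[\bf $g$-Theorem for projectively cubical polytopes]\label{thm:main}
Let $d\ge4$. The zone vectors of the projectively cubical $d$-polytopes are exactly
the $M$-sequences $(h_0,\dots,h_{d-1})$. A vector $(f_0,\dots,f_{d-1})$ is the
$f$-vector of such a polytope if and only if
\[
\sum_{k=0}^{d-1}f_kx^k\ =\ \sum_{j=0}^{d-1}h_j\,(1+x)^j\big((2+x)^{d-j}-x^{d-j}\big)
\]
for some $M$-sequence $(h_0,\dots,h_{d-1})$. For a given polytope, this identity
holds with its zone vector.
\end{Theorem}

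\begin{proof}
{\bf (A)} \emph{Necessity.} Let $P$ be projectively cubical. By
Theorem~\ref{thm:structure} and Lemma~\ref{lem:stable}, it is combinatorially
equivalent to the shadow of a generic configuration. By
Proposition~\ref{prop:count}, its zone vector satisfies the identity and is a
truncation of the $h$-vector of a shellable complex. It is an $M$-sequence by
Proposition~\ref{prop:M}(b).

{\bf (B)} \emph{The construction.} Let an $M$-sequence $(h_0,\dots,h_{d-1})$ be
given. Put $h_d=0$, and take $m$ and $\cB$ from Section~\ref{sec:M}. By
Proposition~\ref{prop:count} and Lemma~\ref{lem:B}, it suffices to find a generic
configuration for which $\cB$ is the set of facets of $\cN$.

Put $\omega_k=(d+1)^k$. For a $d$-set $I$ and $i\in[m]\setminus I$ define
\[
e(i,I)=\sum_{k\in I}\omega_{\max(i,k)},\qquad
c_i=\tfrac12+\max\{e(i,I):I\in\cB,\ i\notin I\},
\]
where the maximum of the empty set is $0$. For a large real number $\tau$ let
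$t_i=\tau^{\omega_i}$. We identify $\R^{d+1}$ with the space of polynomials
$y(t)$ of degree at most $d$, and we define $z$ and $u_i$ by
\[
\ip zy=\text{the coefficient of }t^d\text{ in }y,\qquad
\ip{u_i}y=\tau^{-c_i}\,y(t_i).
\]
These vectors span $\R^{d+1}$. The space $E$ consists of the monic polynomials of
degree~$d$, and (G1) holds with $v_I=\prod_{k\in I}(t-t_k)$. As $\tau\to\infty$,
\begin{equation}\label{eq:asym}
\varphi(v_I)\ =\ \sum_{i\notin I}\tau^{-c_i}\prod_{k\in I}|t_i-t_k|
\ =\ \sum_{i\notin I}(1+o(1))\,\tau^{\,e(i,I)-c_i}.
\end{equation}
For $I\in\cB$ all exponents are negative, so $\varphi(v_I)\to0$.

{\bf Claim.} \emph{If $I\notin\cB$ and $i=a(I)+1$, then $e(i,I)>c_i$.}

Put $a=a(I)$ and $j=d-a$. We have $j\ge1$, because $[d]\in\cB$. Since the numbers
$e(i,\cdot)$ are positive integers, it is enough to show that $e(i,I)>e(i,I')$ for
every $I'\in\cB$ with $i\notin I'$.

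Such an $I'$ has at most $a$ elements below $i$. So the set $T'$ of its $j$ largest
elements lies above $i$. The set $I''=[a]\cup T'$ satisfies $I''\le I'$, and it
belongs to $\cB$ by Lemma~\ref{lem:B}. The monomials of $I''$ and $I$ both have
degree $j$, and $I\notin\cB$. Hence $I$ is the later one: the largest element $k$ of
the symmetric difference of $T(I)$ and $T'$ belongs to $T(I)$. In particular,
$k>i$.

The sets $T(I)$ and $T'$ have the same size and the same elements above $k$. So
$T'$ has an element below $k$, and $I'\setminus T'$ lies below $k$ as well. In
$e(i,I)-e(i,I')$ the terms for the elements above $k$ cancel. What remains of
$e(i,I)$ is at least $\omega_k$, and what remains of $e(i,I')$ is at most
$d\,\omega_{k-1}<\omega_k$. This proves the claim.

{\bf (C)} By the claim and \eqref{eq:asym}, $\varphi(v_I)\to\infty$ for
$I\notin\cB$. Fix $\tau$ so large that $\varphi(v_I)<1$ for all $I\in\cB$ and
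$\varphi(v_I)>1$ for all other $I$. Then $\psi(v_{[d]})>0$, so $0\notin Z$, and we
have a configuration. A slight rescaling of the $u_i$ preserves these
inequalities and achieves (G2).
\end{proof}

In particular, the numbers of vertices and facets are
\begin{equation}\label{eq:ends}
f_0=\sum_{j=0}^{d-1}2^{d-j}h_j,\qquad f_{d-1}=\sum_{j=0}^{d-1}2(d-j)h_j .
\end{equation}
For $d=4$ they determine the $f$-vector, and the answer can be written out.

\begin{Corollary}
A projectively cubical $4$-polytope with $f_0$ vertices and $f_3$ facets exists
if and only if both numbers are even, $m=(f_0-f_3)/2$ is at least $4$, and
\[
6m-16\ \le\ f_3\ \le\ 2\tbinom m3,\qquad f_3\ne6m-14 .
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:ends}, $m=4+h_1$ and $f_3=6m-16+2(2h_2+h_3)$. Given $h_1$, the entry
$h_2$ takes all values from $0$ to $H_2(h_1)$. If $h_2=0$, then $h_3=0$. Otherwise
the possible values of $h_3$ form an interval that contains $0$ and $1$. Thus
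$2h_2+h_3$ takes all values from $0$ to its maximum, except for $1$. The maximum
belongs to the zone vector of $Z_4^m$, which has $2\binom m3$ facets.
\end{proof}

\section{Upper and lower bounds.}\label{sec:bounds}

Both of our upper bounds come from the following comparison.

\begin{Lemma}\label{lem:compare}
Let $h$ be an $M$-sequence, extended by zeros, let $r\ge0$ be an integer, and let
$0\le\rho_0\le\rho_1\le\cdots$ grow at most polynomially. Then
\[
\sum_j2^{-j}h_j\le\sum_j2^{-j}H_j(r)\quad\Longrightarrow\quad
\sum_j2^{-j}\rho_jh_j\le\sum_j2^{-j}\rho_jH_j(r).
\]
Here all four sums run over $0\le j\le d-1$, or all four run over $j\ge0$.
\end{Lemma}

\begin{proof}
Put $\delta_j=2^{-j}(h_j-H_j(r))$. By \eqref{eq:growth} there is an index $p$ in the
range of summation such that, within this range, $\delta_j\ge0$ for $j\le p$ and
$\delta_j\le0$ for $j>p$. Then $\sum\rho_j\delta_j\le\rho_p\sum\delta_j\le0$.
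\end{proof}

\begin{Theorem}[\bf Upper Bound Theorem]\label{thm:ubt}
Let $P$ be a projectively cubical $d$-polytope with $f_0(P)\le f_0(Z_d^m)$. Then
$f_k(P)\le f_k(Z_d^m)$ for all $k$. Moreover, every projectively cubical $d$-polytope
satisfies $f_k\le\binom{d-1}kf_0$.
\end{Theorem}

\begin{proof}
Write \eqref{eq:main} as $f_P(x)=2^d\sum_j2^{-j}h_jb_j(x)$, where
\[
b_j(x)=(1+x)^j\big((1+q)^{d-j}-q^{d-j}\big),\qquad q=x/2 .
\]
Then $b_j(0)=1$. For $0\le j\le d-2$ the difference
\[
b_{j+1}-b_j\ =\ (1+x)^j\,q(1+q)\big((1+q)^{d-j-2}-q^{d-j-2}\big)
\]
has nonnegative coefficients. So the coefficient $\rho_j$ of $x^k$ in $b_j$ is
nondecreasing in $j$, and Lemma~\ref{lem:compare} with $r=m-d$ gives the first
statement. The second follows from $b_{d-1}=(1+x)^{d-1}$.
\end{proof}

Adin's numbers $g^c_1,\dots,g^c_{\lfloor d/2\rfloor}$ of a cubical $d$-polytope $P$
are determined by
\begin{equation}\label{eq:gc}
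2^d+(1+t)\sum_{k\ge1}g^c_k\,t^{k-1}\ \equiv\ (1-t)^d\,f_P\Big(\frac{2t}{1-t}\Big)
\pmod{t^{\lfloor d/2\rfloor}} .
\end{equation}
By the cubical Dehn--Sommerville equations, each face number is a linear
combination of $g_0^c=2^{d-1},g^c_1,\dots,g^c_{\lfloor d/2\rfloor}$ with nonnegative
coefficients that depend only on the dimensions \cite{Ad}.

\begin{Theorem}\label{thm:conj}
Let $P$ be a projectively cubical $d$-polytope, and let $1\le k\le d/2$.
\begin{itemize}
\item[\rm(i)] We have $g^c_k(P)\ge0$, with equality if and only if $h_k=0$.
\item[\rm(ii)] If $P$ has $2^n$ vertices, then $g^c_k(P)\le g^c_k(C_d^n)$. Hence
$f_i(P)\le f_i(C_d^n)$ for all $i$.
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{eq:main}, the right-hand side of \eqref{eq:gc} equals
$\sum_j2^{d-j}h_j(1+t)^j(1-t^{d-j})$. Therefore
\begin{equation}\label{eq:gformula}
g^c_k(P)\ =\ \sum_{j=1}^{d-1}2^{d-j}
\Big(\binom{j-1}{k-1}-\binom{j-1}{d-k}\Big)h_j .
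\end{equation}
The coefficient of $h_j$ is zero for $j<k$. It is positive for $k\le j\le d-1$,
since $k-1<d-k$ and $(k-1)+(d-k)>j-1$. As $h_k=0$ forces $h_j=0$ for all $j>k$, this
proves (i).

For (ii) put $r=n-d$, which is nonnegative by \eqref{eq:ends}. Let $\rho_0=0$, and
$\rho_j=\binom{j-1}{k-1}$ for $j\ge1$. The polytope $C_d^n$ has the
$(\lfloor d/2\rfloor-1)$-skeleton of the $n$-cube. So its $f$-polynomial agrees with
$(2+x)^n$ modulo $x^{\lfloor d/2\rfloor}$, and for it the right-hand side of
\eqref{eq:gc} can be replaced by
\[
2^n(1-t)^{-r}\ =\ 2^d\sum_{j\ge0}2^{-j}H_j(r)(1+t)^j\qquad(|t|<1).
\]
Thus $g^c_k(C_d^n)=2^d\sum_{j\ge0}2^{-j}\rho_jH_j(r)$, while \eqref{eq:gformula} gives
$g_k^c(P)\le2^d\sum_j2^{-j}\rho_jh_j$. By \eqref{eq:ends} we have
$\sum_j2^{-j}h_j=2^r=\sum_{j\ge0}2^{-j}H_j(r)$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

\section{Comments.}\label{sec:comments}

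{\bf (1)} A linear bound survives if only some of the facets are projective cubes.

\begin{Proposition}
In a $d$-polytope with $N$ vertices, at most $2N$ facets are projective cubes.
\end{Proposition}

\begin{proof}
Let $L\subset\R^{d+1}$ be a $2$-dimensional linear subspace in general position. Let
$G$ be a facet whose cone is spanned by a parallelotope
$c+\sum_{i=1}^{d-1}[-u_i,u_i]$. Then $L$ meets the linear span of $G$ in a line,
spanned by a vector $\xi=c+\sum\beta_iu_i$. Choose the signs of the $u_i$ so that all
$\beta_i\ge0$, and assign $G$ to the vertex $v=c-\sum u_i$.

We have $\xi-v=\sum(1+\beta_i)u_i$. So modulo $v$ the vector $\xi$ lies in the
relative interior of the facet of the pointed cone $C/v$ that corresponds to
$G$. The image $\bar L$ of $L$ meets this facet exactly in the ray through $\xi$,
which is thus an extreme ray of $\bar L\cap(C/v)$. There are at most two such rays.
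Hence at most two facets are assigned to $v$.
\end{proof}

{\bf (2)} Fix $j\ge1$. For large $r$, the $M$-sequence
$(H_0(r),\dots,H_j(r),0,\dots,0)$ is dominated by its entry $H_j(r)$. So the closed
cone spanned by the vectors $(g_1^c,\dots,g^c_{\lfloor d/2\rfloor})$ of projectively
cubical $d$-polytopes is generated by the $d-1$ coefficient vectors in
\eqref{eq:gformula}. For $d=4$ it is given by $0\le g_2^c\le g^c_1$. For every
$d\ge4$ it is smaller than the orthant reached in \cite{AKN}, since all its generators
have a positive first coordinate.

{\bf (3)} By Theorem~\ref{thm:structure} and Lemma~\ref{lem:stable}, every
projectively cubical polytope has a realization with rational vertices in which
the facets are again projective cubes.

{\bf (4)} The hypothesis $d\ge4$ cannot be dropped. Every convex quadrilateral is a
projective square, and there are cubical $3$-polytopes with an odd number of facets.
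These are excluded by \eqref{eq:ends}.

{\bf (5)} For a general cubical polytope the zones need not be flat, and they may
cross themselves and have nontrivial topology \cite{SZ}. So the arrangement of
Section~\ref{sec:count} is not available. A natural next case is that of all
cubical projections of deformed cubes. Is there an exact description of their
$f$-vectors that contains both Theorem~\ref{thm:main} and the polytopes $C_d^n$?

\end{document}
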